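\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\distnu}{{\rm dist_{nu}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
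\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp H\"older continuity of noncommutative homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landstad and Raeburn deformed a compact homogeneous space $G/\Gamma$ into $C^*$-algebras indexed by homomorphisms $\rho:\hat K\to G$. Li proved that these are compact quantum metric spaces varying continuously with $\rho$. We show that, under the same hypotheses, the dependence on $\rho$ is locally H\"older of order $1/2$ for the distance $\distnu$. We prove a matching lower bound at every parameter when $G$ is compact, at every parameter for deformations of nilmanifolds along a circle, and at every commutative parameter for arbitrary $G$. In particular, the $(2n+1)$-dimensional quantum Heisenberg manifolds form a family of Hausdorff dimension $4n$.
\end{abstract}

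\maketitle

\section{Introduction}

Rieffel's quantum Heisenberg manifolds \cite{Rieffel89} are deformations of homogeneous spaces on which a noncompact group continues to act. Landstad and Raeburn \cite{LR} found the general construction behind them. It starts from a cocompact subgroup $\Gamma$ of a group $G$, a compact abelian subgroup $K$, and a homomorphism $\rho$ in a certain set $\Omega\subseteq\Hom(\hat K,G)$. It produces a $C^*$-algebra $A_\rho=C^*(\hat G/\Gamma,\rho)$ with an action of $G$.

When $G$ is a Lie group, a norm on its Lie algebra $\fg$ measures the derivatives of this action and so defines a seminorm $L_\rho$ on $A_\rho$. Assuming $G/\Gamma$ connected, Li proved that $(A_\rho,L_\rho)$ is a compact quantum metric space in the sense of Rieffel \cite{Rieffel00}, and that $\distnu(A_\rho,A_{\rho'})\to0$ as $\rho'\to\rho$ \cite[Theorems 1.1 and 1.2]{Li}. Here $\distnu$ is the version of the quantum Gromov-Hausdorff distance studied in \cite[Section 5]{KL}. The continuity comes from a subtrivialization theorem and a compactness argument, neither of which gives a rate.

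Rates are available for a related problem. Haagerup and R{\o}rdam \cite{HR} represented the rotation algebras on one Hilbert space so that the two generators are $1/2$-H\"older in the angle, and showed that this exponent is optimal. Kirchberg and Phillips \cite{KP} gave another proof, and higher-dimensional tori are treated in \cite{Gao, GPSS}. These results concern finitely many unitaries. An estimate for $\distnu$ has to move the whole Lipschitz ball without increasing Lipschitz constants. Moreover, the spectral subspaces of $A_\rho$ are spaces of sections of line bundles and may contain no unitary.

Our first theorem makes Li's continuity theorem quantitative, with no additional hypothesis. Choose generators $s_1,\dots,s_m$ of $\hat K$, one for each summand of a decomposition into cyclic groups. Let $d_G$ be a Riemannian distance on $G$, truncated at $1$, and put $d(\rho,\rho')=\max_jd_G(\rho(s_j),\rho'(s_j))$.

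\begin{theorem}\label{upper:thm}
Let $G,\Gamma,K$ be as in Section~\ref{par:sec}, and fix any norm on $\fg$. For each compact subset of $\Omega$ there is a constant $C$ such that
$$\distnu(A_\rho,A_{\rho'})\le C\,d(\rho,\rho')^{1/2}$$
for all $\rho,\rho'$ in that subset.
\end{theorem}

The same bound follows for all distances dominated by $\distnu$, including Rieffel's distance and his proximity \cite[Section 5]{KL}, \cite[Appendix]{Li}.

Different parameters may give the same space, and a lower bound must allow for this. Let $[\rho]$ be the set of $\rho''\in\Omega$ for which some $*$-isomorphism $A_{\rho''}\to A_\rho$ carries $L_{\rho''}$ to $L_\rho$.

\begin{theorem}\label{lower:thm}
Fix any norm on $\fg$ and any $\rho\in\Omega$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is compact;
\item[(b)] $G$ is connected and nilpotent, $\Gamma$ is discrete, and $K$ is a circle;
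\item[(c)] $A_\rho$ is commutative.
\end{enumerate}
Then there is a constant $C$ such that, for all $\rho'$ near $\rho$,
$$C^{-1}d(\rho',[\rho])^{1/2}\le\distnu(A_\rho,A_{\rho'})\le C\,d(\rho',[\rho])^{1/2}.$$
\end{theorem}

Case (c) applies to the trivial homomorphism for every $G$. Hence the exponent in Theorem~\ref{upper:thm} is optimal whenever $G/\Gamma$ has arbitrarily small noncommutative deformations of this kind. Case (b) covers all the examples in \cite[Section 2]{Li}. We do not know whether the lower bound holds at every parameter without (a) or (b).

\begin{corollary}\label{Heis:cor}
Let $D_{\mu,\nu}$, for $\mu,\nu\in\Rb^n$, be the $(2n+1)$-dimensional quantum Heisenberg manifolds of \cite[Examples 2.1 and 2.2]{Li}, with $\Gamma$ and the norm fixed. For every $(\mu,\nu)$,
$$\distnu(D_{\mu,\nu},D_{\mu',\nu'})\asymp(|\mu-\mu'|+|\nu-\nu'|)^{1/2}\quad\text{as }(\mu',\nu')\to(\mu,\nu).$$
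This family has Hausdorff dimension $4n$ for $\distnu$.
\end{corollary}

We proceed in the following order. Section~\ref{par:sec} puts a pair of nearby parameters in a normal form. In Section~\ref{flow:sec} we show that one algebra is then a deformation of the other in the sense of \cite{Rieffel93}, after a cubic change of phase. Theorem~\ref{upper:thm} is proved in Section~\ref{upper:sec}. Section~\ref{rel:sec} shows that commutation relations in $\delta$-close algebras agree to order $\delta^2$. For nontrivial line bundles this requires a stability property of nilmanifolds, which is the subject of Section~\ref{stab:sec}. Theorem~\ref{lower:thm} is proved in Section~\ref{lower:sec}.

\section{Deformation parameters}\label{par:sec}

This section fixes notation and establishes the normal form, Proposition~\ref{normal:prop}.

Let $G$ be a Lie group and $\Gamma$ a closed subgroup with $G/\Gamma$ compact and connected. Let $K$ be a compact abelian subgroup commuting with $\Gamma$, and write $\Lambda=\hat K$. The set $\Omega$ consists of the homomorphisms $\rho:\Lambda\to G$ such that $\rho(\Lambda)$ commutes with $K$ and, for each $\gamma\in\Gamma$, the element $\gamma\rho(s)\gamma^{-1}\rho(-s)$ lies in $K$ and its pairing with $t$ is symmetric in $s,t\in\Lambda$. These are the conditions (S1)-(S5) of \cite{Li}.

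Let $B_s$ be the space of $f\in C(G/\Gamma)$ with $f(xk)=\langle k,s\rangle f(x)$ for $k\in K$. The algebra $A_\rho$ is the enveloping $C^*$-algebra of $\bigoplus_sB_s$, with complex conjugation as involution and with product
$$(f*g)(x)=f(x\rho(t))\,g(x\rho(-s))\qquad(f\in B_s,\ g\in B_t).$$
Denote by $\cA$ the space of finite sums of smooth elements of the $B_s$. Left translation by $G$ and right translation by $K$ give actions $\alpha$ and $\beta$ on $A_\rho$. We put $L_\rho(a)=\sup_{\|X\|\le1}\|\alpha_Xa\|$ if $a$ is once differentiable, and $L_\rho(a)=\infty$ otherwise. Let $\cE_\rho$ be the closure of $\{a=a^*:L_\rho(a)\le1\}$. Then $\distnu(A_\rho,A_{\rho'})$ is the infimum of the Hausdorff distance between $\cE_\rho$ and $\cE_{\rho'}$ over all unital embeddings of both algebras in one $C^*$-algebra.

We use the following facts from \cite[Sections 2, 3 and 7]{Li}.
\begin{enumerate}
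\item[(F1)] $A_\rho$ is nuclear, and its norm on $B_s$ is the supremum norm. A $K$-equivariant $*$-homomorphism on $A_\rho$ is injective if it is injective on $B_0$. For $f\in\cA$ the norm $\|f\|_\rho$ is continuous in $\rho$.
\item[(F2)] $\cA\cap\cE_\rho$ is dense in $\cE_\rho$, and $\|\alpha_{e^X}a-a\|\le\|X\|$ for $a\in\cE_\rho$. Also $\|\beta_Zf\|\le C|Z|L_\rho(f)$ for $Z\in\fk$ and $f\in\cA$, with $C$ independent of $\rho$.
\item[(F3)] Bounded subsets of $\cE_\rho$ are totally bounded. There is an $R$, independent of $\rho$, such that every element of $\cE_\rho$ is within $R$ of a real scalar.
\end{enumerate}

Put $E=\fk^*$. We let $s\in\Lambda$ stand also for the element of $E$ with $\langle e^Z,s\rangle=e^{is(Z)}$. Fix an orthonormal basis $(Z_l)$ of $\fk$ with dual basis $(e_l)$, and write $v_l=v(Z_l)$ for $v\in E$.

Let $G^K$ be the centralizer of $K$, let $N'$ be the centralizer of $K\Gamma$, and set
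$$N=\{g\in G^K:\gamma g\gamma^{-1}g^{-1}\in K\text{ for all }\gamma\in\Gamma\}.$$
Every $\rho\in\Omega$ takes values in $N$. The commutator defines a homomorphism $N\to\Hom(\Gamma,K)$ with kernel $N'$, so $[N,N]\subseteq N'$. For $z\in N'$, right translation by $z$ is a $G$-equivariant isomorphism $A_\rho\to A_{z\rho z^{-1}}$.

The group $\Gamma$ is cocompact in $G^K$ and acts trivially on $\fn/\fk$. Hence
\begin{equation}\label{bdd:eq}
\sup_{x\in G^K}\dist(\Ad_xY,\fk)<\infty\qquad(Y\in\fn).
\end{equation}
This supremum is an $N$-invariant norm on $\fn/\fk$, so $\fn/\fk$ also has an $N$-invariant inner product.

Call a subalgebra $\ft$ \emph{admissible} if $\fk\subseteq\ft\subseteq\fn$ and $[\ft,\ft]\subseteq\fk$. To it we attach the closed subgroup
$$Q=\{g\in G^K:(\Ad_g-1)\ft\subseteq\fk\},$$
which contains $\Gamma$, $K$ and $\exp\ft$. The map $g\mapsto(\Ad_g-1)|_\ft$ is additive on $Q$.

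\begin{lemma}\label{slice:lemma}
Let $\rho_1\in\Omega$ and $a_j=\rho_1(s_j)$. There is an admissible $\ft$ with $\rho_1(\Lambda)\subseteq Q$ such that any $\rho,\rho'$ near $\rho_1$ can be written as
$$\rho(s_j)=za_je^{H_j}z^{-1},\qquad\rho'(s_j)=z'a_je^{H'_j}z'^{-1}.$$
Here $z,z'$ lie in a fixed compact subset of $N'$, and $H,H'\in\ft^m$ satisfy $|H|\le Cd(\rho,\rho_1)$ and $|H-H'|\le Cd(\rho,\rho')$.
\end{lemma}
\begin{proof}
A bar denotes passage to the quotient by $\fk$. The operators $T_j=\Ad(a_j^{-1})$ on $\bar\fn$ are orthogonal and commute. Let $\bar\fl$ be their common fixed space and $\fl\subseteq\fn$ its preimage. The complement $\bar\fm=\bar\fl^\perp$ is spanned by the ranges of the $T_j-1$, so it lifts to a subspace $\fm\subseteq\fn'$. Put
$$\mathcal S=\Big\{H\in\fn^m:\sum_j(T_j^*-1)\bar H_j=0\Big\}.$$
The map $(X,H)\mapsto(e^Xa_je^{H_j}e^{-X})_j$ from $\fm\times\mathcal S$ to $N^m$ has bijective differential at $0$. Thus each $\rho$ near $\rho_1$ has coordinates $(X,H)$, which are Lipschitz in $\rho$.

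Since the $\rho(s_j)$ commute, we have $e^{T_j\bar H_i}e^{\bar H_j}=e^{T_i\bar H_j}e^{\bar H_i}$ in $N/K$. Let $J_j$ be the $\bar\fm$-component of $\bar H_j$. Take logarithms and project to $\bar\fm$. Both sides vanish when $J=0$, so
$$(T_j-1)J_i-(T_i-1)J_j=O(|H||J|),\qquad\sum_j(T_j^*-1)J_j=0.$$
The left sides form an injective linear function of $J$. Indeed, on a joint eigenspace with eigenvalues $\lambda_j$, their vanishing makes $J$ both parallel and orthogonal to the nonzero vector $(\lambda_j-1)_j$. Therefore $J=0$ when $H$ is small. So $H_j\in\fl$, and the $\bar H_j$ commute.

As $\bar\fl$ has an invariant inner product, $\fl=\fr\oplus\fs$, where $\fr$ is the preimage of the center and $\fs$ is compact semisimple. The maps ${\rm ad}\,\fr$ and $\Ad_{a_j}-1$ send $\fl$ into the central subalgebra $\fk$, so they vanish on $\fs=[\fs,\fs]$. Thus $\exp\fs$ is a compact subgroup of $N'$ centralizing $\fr$ and the $a_j$. Choose a maximal abelian $\mathfrak a\subseteq\fs$ and set $\ft=\fr\oplus\mathfrak a$.

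Let $S,S'\in\fs^m$ be the $\fs$-components of $H,H'$. These commuting tuples are conjugate under $\exp\fs$ to some $S_0,S_0'\in\mathfrak a^m$. View all four tuples as linear maps on $\Rb^m$. The distance between two adjoint orbits is attained in $\mathfrak a$, so for every unit vector $\lambda$,
$$\min_w|(S_0-wS_0')\lambda|\le|(S-S')\lambda|,$$
where $w$ runs over the Weyl group. For a linear map $T$ on $\Rb^m$, the measure of the set of unit $\lambda$ with $|T\lambda|<c\|T\|$ tends to $0$ with $c$, uniformly in $T$. So for a fixed small $c$ some $\lambda$ avoids these sets for all the maps $S_0-wS_0'$ at once. Hence $\|S_0-wS_0'\|\le c^{-1}\|S-S'\|$ for some $w$. Replace $S,S'$ by $S_0,wS_0'$.
\end{proof}

Let $\ft$ be admissible. For a linear map $Y:E\to\ft$ and $g\in Q$, define a bilinear form on $E$ by $b_g(u,s)=s(\Ad_gY(u)-Y(u))$.

\begin{lemma}\label{sym:lemma}
If $b_\gamma$ is symmetric for all $\gamma\in\Gamma$, then $b_g$ is symmetric for all $g\in Q$, and $Y(E)$ is abelian.
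\end{lemma}
\begin{proof}
The form $b_g$ is symmetric exactly when $g$ fixes $\Pi=\sum_lZ_l\wedge Y(e_l)$. So $\Pi$ is fixed by $\Gamma$, and its $G$-orbit is bounded. The homomorphism $g\mapsto\Ad_g\Pi-\Pi$ from $Q$ to $\fk\wedge\fk$ is then bounded, hence zero. Taking $g=e^{Y(t)}$ shows that $s([Y(t),Y(u)])$ is symmetric in $s,u$. It is also antisymmetric in $t,u$, so it vanishes.
\end{proof}

Suppose that $\rho\in\Omega$ and $\rho(\Lambda)\subseteq Q$. The expression $\kappa(t,u)=\Ad_{\rho(-t)}Y(u)-Y(u)\in\fk$ is additive in $t$, so it is a bilinear map on $E$. It satisfies
$$e^{Y(u)}\rho(t)=\rho(t)e^{Y(u)+\kappa(t,u)}.$$
Let $\cY_\rho$ be the vector space of those $Y$ for which $\kappa$ and all $b_\gamma$, $\gamma\in\Gamma$, are symmetric. For $Y\in\cY_\rho$ the trilinear form $\vartheta(t,u,s)=s(\kappa(t,u))$ is totally symmetric by Lemma~\ref{sym:lemma}. A direct computation shows that
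$$\rho^Y(s)=\rho(s)\exp\big(Y(s)+\tfrac12\kappa(s,s)\big)$$
defines an element of $\Omega$ with values in $Q$.

\begin{proposition}\label{normal:prop}
Let $\rho_1$ and $\ft$ be as in Lemma~\ref{slice:lemma}. Any $\rho,\rho'$ near $\rho_1$ are conjugate, by elements of a fixed compact subset of $N'$, to $\tilde\rho$ and $\tilde\rho^Y$. Here $\tilde\rho(\Lambda)\subseteq Q$, $Y\in\cY_{\tilde\rho}$ and $|Y|\le Cd(\rho,\rho')$. If $\rho=\rho_1$, then $\tilde\rho=\rho_1$.
\end{proposition}
\begin{proof}
After the conjugations of Lemma~\ref{slice:lemma} we have $\rho'(s_j)=\rho(s_j)e^{Y_j}$, where $Y_j=H_j'-H_j-\frac12[H_j,H_j']=O(d(\rho,\rho'))$. If $s_j$ has finite order $n$, then $\rho(s_j)$ centralizes $\ft$, so $e^{nY_j}=e$ and $Y_j=0$. Hence there is a linear $Y$ with $Y(s_j)=Y_j$.

Since $\rho$ and $\rho'$ both lie in $\Omega$, we have $b_\gamma(s_i,s_j)-b_\gamma(s_j,s_i)\in2\pi\Zb$. Finitely many of the maps $(\Ad_\gamma-1)|_\ft$ span all the others. For these finitely many $\gamma$ the difference is small, hence zero. So every $b_\gamma$ is symmetric, and $Y(E)$ is abelian.

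The commutation of $\rho'(s_i)$ and $\rho'(s_j)$ now reads $e^{\kappa(s_i,s_j)}=e^{\kappa(s_j,s_i)}$. Both exponents are small, so $\kappa$ is symmetric. Finally replace $Y_j$ by $Y_j-\frac12\kappa(s_j,s_j)$. This changes neither $b_\gamma$ nor $\kappa$, and gives $\rho'=\rho^Y$.
\end{proof}

\section{Flows}\label{flow:sec}

Fix an admissible $\ft$, a parameter $\rho$ with values in $Q$, and $Y\in\cY_\rho$. In this section we express the product $*'$ of $A_{\rho^Y}$ in terms of the product $*$ of $A_\rho$. The constants depend on $\ft$ but not on $\rho$ or $Y$.

Right translation by $e^{Y(v)}$ need not preserve $\Gamma$-invariance, so we correct it in the direction of $K$. Fix an inner product on $\fg$. For $x\in G$ and $v\in E$, let $\psi_x(v)\in\fk$ be determined by $\Ad_x(Y(v)+\psi_x(v))\perp\Ad_x\fk$. Then
$$\psi_{xg}(v)=\psi_x(v)-(\Ad_g-1)Y(v)\qquad(g\in Q).$$
Let $\phi_x$ be the symmetric part of $\psi_x:\fk^*\to\fk$. By Lemma~\ref{sym:lemma} it obeys the same rule. Thus $Y_x(v)=Y(v)+\phi_x(v)$ satisfies $\Ad_gY_{xg}(v)=Y_x(v)$ for $g\in Q$.

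It follows that the maps $x\mapsto x\exp Y_x(v)$ commute with right translation by $Q$. Since $Y(E)+\fk$ is abelian, they form an action of $E$ on $G$. Therefore
\begin{equation}\label{sigma:eq}
\sigma_vf(x)=f(x\exp Y_x(v))=e^{is(\phi_x(v))}f(xe^{Y(v)})\qquad(f\in B_s)
\end{equation}
defines an action $\sigma$ of $E$ on both $A_\rho$ and $A_{\rho^Y}$, commuting with $\beta$. Write $\partial_v$ for its generators.

\begin{lemma}\label{flow:lemma}
In either algebra, for $f\in\cA$ and $X\in\fg$,
$$\|\partial_vf\|\le C|Y||v|L(f),\qquad\alpha_X\sigma_vf=\sigma_v\alpha_Xf+\sum_{j,l}v_l\,c^X_{jl}\,\sigma_v\beta_{Z_j}f,$$
where the $c^X_{jl}$ are smooth functions on $G/Q$ with $\|c^X_{jl}\|\le C|Y|\|X\|$.
\end{lemma}
\begin{proof}
Functions on $G/Q$ are central in both algebras and multiply pointwise. The function $x\mapsto\Ad_xY_x(v)$ lives on the compact space $G/Q$ and is bilinear in $(Y,v)$. If $F_j$ are its coordinates in a basis $(X_j)$ of $\fg$, then $\partial_vf=-\sum_jF_j\alpha_{X_j}f$. This gives the first assertion. For the second, differentiate (\ref{sigma:eq}). Since $\phi_{xg}-\phi_x$ does not depend on $x$, the derivatives of $\phi$ under left translation are functions on $G/Q$, and they are linear in $Y$.
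\end{proof}

Define $\Theta f=e^{-i\vartheta(s,s,s)/6}f$ for $f\in B_s$. The map $\Theta$ commutes with $\alpha,\beta,\sigma$ and the involution.

\begin{lemma}\label{twist:lemma}
For $f\in B_s$ and $g\in B_t$ we have $\Theta f*'\Theta g=\Theta(\sigma_tf*\sigma_{-s}g)$.
\end{lemma}
\begin{proof}
From $e^{Y(t)}\rho(t)=\rho^Y(t)e^{\kappa(t,t)/2}$ we obtain
\begin{align*}
\sigma_tf(x\rho(t))&=e^{is(\phi_x(t))+i\vartheta(t,t,s)/2}f(x\rho^Y(t)),\\
\sigma_{-s}g(x\rho(-s))&=e^{-it(\phi_x(s))+i\vartheta(s,s,t)/2}g(x\rho^Y(-s)).
\end{align*}
In the product the terms with $\phi_x$ cancel by symmetry. The remaining phase is $q(s+t)-q(s)-q(t)$, where $q(s)=\vartheta(s,s,s)/6$.
\end{proof}

\section{Proof of Theorem~\ref{upper:thm}}\label{upper:sec}

We first construct unital completely positive (u.c.p.) maps between $A_\rho$ and $A_{\rho^Y}$, and then convert them into embeddings. The maps are Gaussian averages of the kind familiar from Berezin quantization.

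\begin{proposition}\label{ucp:prop}
In the setting of Section~\ref{flow:sec}, let $0<|Y|\le1$ and $r=|Y|^{1/2}$. There are u.c.p.\ maps $\Phi:A_\rho\to A_{\rho^Y}$ and $\Psi:A_{\rho^Y}\to A_\rho$ such that, for $a\in\cE_\rho$,
\begin{equation}\label{ucp:eq}
\Phi a\in(1+Cr)\cE_{\rho^Y},\quad\|\Psi\Phi a-a\|\le Cr,\quad\|\Phi(a^2)-\Phi(a)^2\|\le Cr^2.
\end{equation}
The same holds with the two algebras exchanged. For fixed $\rho$ and $f\in\cA$, we have $\|\Phi f-f\|_{\rho^Y}\to0$ as $Y\to0$.
\end{proposition}
\begin{proof}
Let $w(v)=c\,e^{-r^2|v|^2/4}$ be normalized in $L^2(E)$. For $f\in B_s$ put
$$Sf=e^{-r^2|s|^2/2}\int_Ew(v)^2\sigma_vf\,dv,\qquad\Phi=\Theta S,\qquad\Psi=\Theta^{-1}S.$$
Thus $S$ is the average of $\sigma_v\beta_{e^Z}$ for a Gaussian measure under which $|v|$ has size $1/r$ and $|Z|$ has size $r$. It preserves $\cA$, since the derivatives of (\ref{sigma:eq}) grow polynomially in $v$. By Lemma~\ref{flow:lemma} and (F2), $\|Sf-f\|\le CrL(f)$ in either algebra. As $\Psi\Phi=S^2$, this gives the second estimate in (\ref{ucp:eq}). It also gives the last assertion.

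Represent $A_\rho$ faithfully on $H$, and write $f_s$ for the component of $f$ in $B_s$. On $\ell^2(\Lambda)\otimes H$ consider the matrices
$$\pi_v(f)=\big(\sigma_vf_{s-t}\big)_{s,t},\qquad\pi'(\Theta f)=\big(\sigma_{s+t}f_{s-t}\big)_{s,t}.$$
Each $\pi_v$ is a representation of $A_\rho$. By Lemma~\ref{twist:lemma}, $\pi'$ is a representation of $A_{\rho^Y}$, and it is faithful by (F1).

Let $\pi=\int^\oplus_E\pi_v\,dv$. Define an isometry $W$ from $\ell^2(\Lambda)\otimes H$ into the space of $\pi$ by $(W\zeta)(v,s)=w(v-2s)\zeta(s)$. The identity
$$w(v-2s)w(v-2t)=e^{-r^2|s-t|^2/2}w(v-s-t)^2$$
shows that $W^*\pi(f)W=\pi'(\Phi f)$. Hence $\Phi$ is u.c.p.

Define $\Phi_l$ as $\Phi$, but with the weight $v_lw(v)^2$. Define $W_l$ as $W$, but with the function $v_lw(v)$. Then $2\pi'(\Phi_lf)=W_l^*\pi(f)W+W^*\pi(f)W_l$, so $\|\Phi_l\|\le\|W_l\|=1/r$. By Lemma~\ref{flow:lemma},
$$\alpha_X\Phi f=\Phi\alpha_Xf+\sum_{j,l}c_{jl}^X\,\Phi_l(\beta_{Z_j}f).$$
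Therefore $L_{\rho^Y}(\Phi f)\le(1+C|Y|/r)L_\rho(f)$, which is the first estimate.

For the third, let $b_l$ act on the $s$-th coordinate of the space of $\pi$ as
$$r^{-1}\frac{\partial}{\partial v_l}+\frac r2(v_l-2s_l).$$
These are the annihilation operators of a harmonic oscillator whose space of ground states is the range of $W$. So $\|(1-WW^*)F\|^2\le\sum_l\|b_lF\|^2$. For $f\in\cA$, differentiation gives
$$b_l\pi(f)W=\pi\big(r^{-1}\partial_{e_l}f+ir\beta_{Z_l}f\big)W,$$
and the right side has norm at most $CrL_\rho(f)$. If $f$ is self-adjoint, then
$$\|\Phi(f^2)-\Phi(f)^2\|=\|(1-WW^*)\pi(f)W\|^2\le Cr^2L_\rho(f)^2.$$
The estimates extend to $\cE_\rho$ by (F2). To treat $\Psi$, exchange the algebras and replace $\sigma_v$ by $\sigma_{-v}$ and $\Theta$ by $\Theta^{-1}$.
\end{proof}

The next argument adapts the passage from two-sided dilations to nearby representations in \cite{HR, KP, GPSS}.

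\begin{lemma}\label{absorb:lemma}
In the situation of Proposition~\ref{ucp:prop}, $\distnu(A_\rho,A_{\rho^Y})\le Cr$.
\end{lemma}
\begin{proof}
Let $\pi_1$ be the direct sum of continuum many copies of every GNS representation of $A_\rho$, and define $\pi_2$ likewise for $A_{\rho^Y}$. The algebras are separable. So the Stinespring dilation of $\pi_2\Phi$ is contained in $\pi_1$, and that of $\pi_1\Psi$ is contained in $\pi_2$.

Put $x(a)=\pi_1(a)$ and $y(a)=\pi_2(\Phi a)$ for $a\in\cE_\rho$. By (\ref{ucp:eq}) and its counterpart for $\Psi$, there are isometries $W_1,W_2$ with
$$\|x(a)W_1-W_1y(a)\|\le Cr,\qquad\|y(a)W_2-W_2x(a)\|\le Cr\qquad(a\in\cE_\rho).$$
Write $\sim$ for unitary equivalence up to an error $O(r)$, uniformly on $\cE_\rho$. The operators are self-adjoint, so the first inequality gives $x\sim y\oplus x'$, where $x'$ is the compression of $x$ to the complement of the range of $W_1$. Countable ampliation does not increase the error, and $x\cong x^{(\infty)}$. Thus
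$$x\sim y^{(\infty)}\oplus x'^{(\infty)}\cong y\oplus y^{(\infty)}\oplus x'^{(\infty)}\sim y\oplus x.$$
In the same way $y\sim x\oplus y$, and so $x\sim y$.

We have obtained faithful representations on one Hilbert space with $\|a-\Phi a\|\le Cr$ for $a\in\cE_\rho$. For $b\in\cE_{\rho^Y}$ it follows that
$$\|b-\Psi b\|\le\|b-\Phi\Psi b\|+\|\Phi\Psi b-\Psi b\|\le Cr.$$
Finally, by (F3), each element of $(1+Cr)\cE$ lies within $CrR$ of $\cE$, for either Lipschitz ball $\cE$.
\end{proof}

Proposition~\ref{normal:prop} and Lemma~\ref{absorb:lemma} give the inequality of Theorem~\ref{upper:thm} for all pairs in a neighborhood of any point of $\Omega$. Cover the compact set by finitely many such neighborhoods. The remaining pairs have $d(\rho,\rho')$ bounded below, and $\distnu\le R$ by (F3). This proves Theorem~\ref{upper:thm}.

\section{Commutation relations}\label{rel:sec}

In this section we show that commutation constants are determined to second order by $\distnu$.

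Fix $\rho\in\Omega$, and take $\ft$ from Lemma~\ref{slice:lemma} with $\rho_1=\rho$. Let $Y_n\to0$ be nonzero elements of $\cY_\rho$. Put $A=A_\rho$, $\rho_n=\rho^{Y_n}$ and $A_n=A_{\rho_n}$, and write $*_n$ for the product of $A_n$. Let $\delta_n\to0$ satisfy $\delta_n>\distnu(A,A_n)$. Choose faithful unital representations $j_n:A\to B(H_n)$ and $A_n\subseteq B(H_n)$ in which the Lipschitz balls are at Hausdorff distance less than $\delta_n$.

A \emph{partner} of $f\in\cA$ is a sequence $F_n\in A_n$ with $\|j_n(f)-F_n\|=O(\delta_n)$. Every $f$ has one, and a product of partners is a partner of the product. If $f\in\cE_\rho$, we can take $F_n\in\cE_{\rho_n}$. When $f$ appears without $j_n$, it is regarded as an element of $A_n$.

\begin{lemma}\label{align:lemma}
After passing to a subsequence and composing all $j_n$ with an automorphism of $A$ preserving $\cE_\rho$, we have $\|j_n(f)-f\|\to0$ for every $f\in\cA$.
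\end{lemma}
\begin{proof}
Let $\Phi_n,\Psi_n$ be the maps of Proposition~\ref{ucp:prop}. Consider the two maps $\iota(a)=(j_na)_n$ and $\iota'(a)=(\Phi_na)_n$ from $A$ to $\prod B(H_n)/\bigoplus B(H_n)$. Since $\iota'(f)=(f)_n$ on $\cA$, both are injective $*$-homomorphisms by (F1).

Let $a\in\cE_\rho$, and choose $a_n\in\cE_{\rho_n}$ within $\delta_n$ of $j_na$. By (F3) and Proposition~\ref{ucp:prop}, a subsequence of $\Psi_na_n$ converges to some $b\in\cE_\rho$, and along it $\iota(a)=\iota'(b)$. Conversely, for $b\in\cE_\rho$ the element $\Phi_nb$ is within $o(1)$ of $j_n(\cE_\rho)$. By (F3), $\iota'(b)\in\iota(\cE_\rho)$ along a subsequence.

A diagonal argument over a countable dense set gives a subsequence with $\iota(\cE_\rho)=\iota'(\cE_\rho)$. The required automorphism is $\iota^{-1}\iota'$.
\end{proof}

From now on we assume the conclusion of Lemma~\ref{align:lemma}. The invariant used in the next lemma is the trace of the logarithm of a commutator, as in Exel's formula \cite{Exel}. We need two standard facts. First, $\tau\circ\log$ is additive on products of unitaries close to $1$, for any tracial state $\tau$ \cite{HS}. Second, a tracial state on a unital nuclear algebra $A'\subseteq B(H)$ extends to a state $\varphi$ on $B(H)$ with $\varphi(aT)=\varphi(Ta)$ for $a\in A'$ and $T\in B(H)$ \cite[Sections 6.2 and 6.3]{BO}.

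\begin{lemma}\label{key:lemma}
For each $\ell\ge1$ there are $c,C>0$ with the following property. Let $A'\subseteq B(H)$ be unital and nuclear, and let $q:A'\to F$ be a quotient map onto an algebra with a tracial state $\tau$. Let $\bu\in F$ be unitary, and let $\bv=(\bv_i)\in F^\ell$ be a column with
$$\sum\bv_i^*\bv_i=\sum\bv_i\bv_i^*=1,\qquad\bu\bv_i=\lambda'\bv_i\bu.$$
Let $u,v_i\in B(H)$ be contractions with $uv_i=\lambda v_iu$, where $|\lambda|=|\lambda'|=1$. Suppose that $\delta\le c$, $U\in A'$ and $V\in(A')^\ell$ satisfy:
\begin{enumerate}
\item $\|u-U\|\le\delta$ and $\|v_i-V_i\|\le\delta$;
\item $q(U^*U)-1$, $q(V^*V)-1$ and $q(VV^*)-\bv\bv^*$ have norm at most $\delta$;
\item $\|q(U)-\bu\|$, $\|q(V)-\bv\|$ and $|\lambda-\lambda'|$ are at most $c$.
\end{enumerate}
Then $|\lambda-\lambda'|\le C\delta^2$.
\end{lemma}
\begin{proof}
By (2), $q(V)=\bv\bv^*q(V)+O(\delta)$. Take the polar parts of $q(U)$ and $\bv^*q(V)$, and lift the corrections to $A'$. After changing $U$ and $V$ by $O(\delta)$ we may thus assume that
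$$q(U)=e^{ik}\bu,\qquad q(V)=\bv w,$$
with $k$ small and self-adjoint and $w$ a unitary close to $1$. Put $g=q(\sum_iV_i^*UV_iU^*)$. We compute $\tau(g)$ in two ways.

Write $u=U+a$ and $v_i=V_i+b_i$. Then
$$UV_i-\lambda V_iU=-(aV_i-\lambda V_ia)-(Ub_i-\lambda b_iU)+O(\delta^2).$$
In particular $g=\lambda+O(\delta)$ and $U^*V_i^*=\lambda V_i^*U^*+O(\delta)$. Extend $\tau q$ to a state $\varphi$ as above. Multiply the displayed identity by $V_i^*$ on the left and $U^*$ on the right, sum over $i$, and apply $\varphi$. This gives
\begin{align*}
\lambda-\tau(g)={}&\varphi\Big(\sum_i(V_iU^*V_i^*-\lambda U^*V_i^*V_i)a\Big)\\
&+\sum_i\varphi\big((U^*V_i^*U-\lambda UU^*V_i^*)b_i\big)+O(\delta^2).
\end{align*}
The coefficients of $a$ and $b_i$ have images of norm $O(\delta)$ under $q$. By the Cauchy-Schwarz inequality, $|\varphi(a'T)|\le\|q(a')\|\|T\|$ for $a'\in A'$. Hence
\begin{equation}\label{first:eq}
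\tau(g)=\lambda+O(\delta^2).
\end{equation}

Next, the projection $p=\bv\bv^*$ commutes with $\bu$. It commutes with $q(U)$ up to $O(\delta)$, because $UV=\lambda VU+O(\delta)$. So $\|[k,p]\|=O(\delta)$. The off-diagonal part of $k$ relative to $p$ contributes to $pe^{ik}p$ only at second order, so $\bv^*e^{ik}\bv=e^{i\bv^*k\bv}+O(\delta^2)$. Therefore $g=\lambda'z+O(\delta^2)$, where
$$z=w^*\,e^{i\bv^*k\bv}\,(\bu w\bu^*)\,e^{-ik}.$$
Since $\sum\bv_i\bv_i^*=1$, we have $\tau(\bv^*k\bv)=\tau(k)$. Thus $\tau(\log z)=0$.

Write $\lambda=\lambda'e^{i\theta}$ with $\theta$ small. As $g=\lambda+O(\delta)$, we have $z=e^{i\theta}e^{ih}$ with $\|h\|=O(\delta)$, and $\tau(h)=-\theta$. Consequently $\tau(g)=\lambda(1-i\theta)+O(\delta^2)$. Comparison with (\ref{first:eq}) gives $\theta=O(\delta^2)$.
\end{proof}

We apply this on a single fibre. Let $P$ be a closed subgroup of $G$ containing $\rho(\Lambda)$ and $\exp\ft$, and containing $K\Gamma$ as a normal subgroup. Functions on $G/P$ are central in $A$ and in $A_n$. Let $q_n$ be the quotient of $A_n$ by the ideal generated by those vanishing at the base point. For $f\in\cA$, the element $q_n(f)$ depends only on $f|_P$. Integrating $f_0$ over the compact group $P/K\Gamma$ gives a tracial state on this quotient.

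A smooth $\Gamma$-invariant function $f$ on $P$ extends to $G$ by
\begin{equation}\label{extend:eq}
\tilde f(\varsigma(y)g)=\chi(y)f(g)\qquad(y\in G/P,\ g\in P).
\end{equation}
Here $\varsigma$ is a local section with value $e$ at the base point, and $0\le\chi\le1$ is a cutoff equal to $1$ near that point. If $f*g=\lambda g*f$ on $P$, then $\tilde f*\tilde g=\lambda\tilde g*\tilde f$ everywhere.

\begin{lemma}\label{fibre:lemma}
Let $u\in B_t$ and $v_1,\dots,v_\ell\in B_s$ be smooth and bounded by $1$, with $|u|=\sum|v_i|^2=1$ over a neighborhood $O$ of the base point of $G/P$. Suppose that $u*v_i=\lambda v_i*u$ on $G$, and that $u*_nv_i=\lambda_nv_i*_nu$ on $P$.
\begin{enumerate}
\item If $\ell=1$, then $|\lambda_n-\lambda|=O(\delta_n^2)$.
\item Suppose that $p\in M_\ell(\cA)$ equals $(v_i*v_j^*)$ over $O$, that $\|j_n(p)-p\|=O(\delta_n)$, and that $\|q_n(p-(v_i*_nv_j^*))\|=O(|Y_n|)$. Then $|\lambda_n-\lambda|=O(\delta_n^2+|Y_n|^2)$.
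\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h\in C^\infty(G/P)$ supported in $O$ and equal to $1$ at the base point. Let $h_n$ be a partner of $h$. Then $q_n(h_n)\to1$ by Lemma~\ref{align:lemma}. If $f\in\cA$ vanishes over $O$ and $F_n$ is a partner of $f$, then $\|F_nh_n\|=O(\delta_n)$. Hence $\|q_n(F_n)\|=O(\delta_n)$.

Apply this to $u^**u-1$, to $\sum v_i^**v_i-1$, and to $v_i*v_j^*-p_{ij}$, taking $p=1$ in case (1). It shows that partners $U,V_i$ of $u,v_i$ satisfy condition (2) of Lemma~\ref{key:lemma}, with $\bu=q_n(u)$ and $\bv_i=q_n(v_i)$. The error is $O(\delta_n)$ in the first case and $O(\delta_n+|Y_n|)$ in the second. Condition (3) holds for large $n$ by Lemma~\ref{align:lemma}, and because $\lambda_n\to\lambda$.
\end{proof}

\section{Stability on nilmanifolds}\label{stab:sec}

Lemma~\ref{fibre:lemma}(2) requires $j_n(p)-p=O(\delta_n)$, whereas Lemma~\ref{align:lemma} only gives $o(1)$. In this section we obtain the linear estimate from the metric.

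We keep the notation of Section~\ref{rel:sec} and assume (b) of Theorem~\ref{lower:thm}. Then $K$ is central. Let $\fg=\fg_1\supseteq\fg_2\supseteq\cdots$ be the lower central series. By Malcev's theory \cite[Chapter II]{Rag}, $G/\Gamma$ has an invariant probability measure, and $\exp\fg_j$ acts through a torus on the functions invariant under $\exp\fg_{j+1}$. In particular $T=G/[G,G]\Gamma$ is a torus with Lie algebra $\fv=\fg/\fg_2$.

For the rest of this section assume $\fk\subseteq\fg_2$, so that $C(T)\subseteq B_0$. For real $f\in C^\infty(T)$, the number $L(f)$ is the Lipschitz constant of $f$ for the quotient norm on $\fv$. It is invariant under translation.

\begin{proposition}\label{stab:prop}
There are $x_n\to0$ in $T$ such that $\|j_n(f)-f(\cdot-x_n)\|=O(\delta_n)$ for every $f\in C^\infty(T)$.
\end{proposition}

We need a rigidity lemma. Let $\cM$ be the ultraproduct of the $A_n$ along a free ultrafilter. A finite measure $\mu$ on $G$ acts on $\cM$ termwise by $\alpha_\mu=\int\alpha_g\,d\mu(g)$. Call $(\xi,X)\in\fv^*\times\fg$ a \emph{dual pair} if $\|\xi\|=\|X\|=\xi(X)=1$. Every unit vector $\xi$ belongs to a dual pair.

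\begin{lemma}\label{rigid:lemma}
Let $\varepsilon>0$, and let $\bh$ be a linear map from $\fv^*\oplus\Rb$ to the self-adjoint part of $\cM$. Suppose that
\begin{equation}\label{mono:eq}
\bh(\xi,c)\le\alpha_\mu\bh(\xi,c)
\end{equation}
whenever $(\xi,X)$ is a dual pair, $|c|\le\varepsilon$, and $\mu$ is a probability measure on $\{e^{tX}:0\le t\le\varepsilon\}$. Then $\bh$ takes scalar values.
\end{lemma}
\begin{proof}
We use the following observation twice.
\begin{enumerate}
\item[($\dagger$)] Let $\fe\supseteq\fg_2$ be a proper subspace of $\fg$. Every element of $\fv^*\oplus\Rb$ is a nonnegative combination of vectors $(\xi,c)$ such that $|c|\le\varepsilon$ and $\xi$ belongs to a dual pair $(\xi,X)$ with $X\notin\fe$.
\end{enumerate}
Indeed, take a unit vector $\xi_0$ vanishing on $\fe$. If $(\xi,X)$ is a dual pair with $\|\xi\pm\xi_0\|<1$ for one of the signs, then $\xi_0(X)\ne0$. The corresponding vectors $(\xi,c)$ form a symmetric spanning set.

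\emph{Step 1: weak limits.} Integration over $G/\Gamma$ is a $G$-invariant state $\tau_n$ on $A_n$, and $\tau_n(b^*b)$ is the squared $L^2$-norm of $b$. Taking weak limits gives an equivariant map $b\mapsto b^0$ from $\cM$ to $L^2(G/\Gamma)$. A positive $b$ with $\lim\tau_n(b_n)=0$ has $b^0=0$. So (\ref{mono:eq}) implies that $\bh(\xi,c)^0$ is invariant under the flow $e^{tX}$.

We show by descending induction on $j$ that $\bh^0$ is invariant under $\exp\fg_j$. Assume this for $j+1$. Let $\bh^\zeta$ be the component of $\bh^0$ in the weight space of a nonzero weight $\zeta$ of $\fg_j$. This space is $G$-invariant. Put $\fe=\ker\zeta$ if $j=1$, and $\fe=\{X:\zeta([X,\fg_{j-1}])=0\}$ if $j>1$. In both cases $\fe$ is proper and contains $\fg_2$.

For $X\notin\fe$, the flow $e^{tX}$ fixes no nonzero vector of weight $\zeta$. This is clear for $j=1$. For $j>1$, choose $X'\in\fg_{j-1}$ with $\zeta([X,X'])\ne0$. The translates of a fixed vector by $e^{t'X'}$ would be eigenvectors of the flow with distinct eigenvalues. They would be mutually orthogonal, contradicting continuity in $t'$.

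By ($\dagger$) we get $\bh^\zeta=0$, which completes the induction. Thus the values of $\bh^0$ are constants. Subtracting them, we may assume $\bh^0=0$.

\emph{Step 2: smoothing.} If $b^0=0$, then $\alpha_\mu b=0$ for every absolutely continuous $\mu$. By density it suffices to treat $\mu$ with a continuous, compactly supported, $K$-finite density. Then the $\alpha_\mu b_n$ lie in a fixed finite sum of the $B_s$. Their components are bounded, equicontinuous and weakly null along the ultrafilter, so they tend to $0$ uniformly.

\emph{Step 3: iteration.} We follow the dimension count in Krener's accessibility theorem \cite{Krener}. We claim that for each $p\le\dim G$, any value of $\bh$ is bounded above by a finite nonnegative combination of terms $\alpha_\mu\bh(y)$ of the following form. Here $y\in\fv^*\oplus\Rb$, and $\mu$ is the image of normalized Lebesgue measure on $[0,\varepsilon]^p$ under a map
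$$F(t)=e^{t_1X_1}\cdots e^{t_pX_p}$$
of generic rank $p$. This is trivial for $p=0$.

Consider one such term with $p<\dim G$. Choose a $p$-dimensional submanifold parametrized locally by $F$. The left-invariant fields tangent to it everywhere form a proper subalgebra $\fe_0$. Since $\fg$ is nilpotent, $\fe=\fe_0+\fg_2$ is also proper. Expand $y$ by ($\dagger$), and apply (\ref{mono:eq}) to each summand with the uniform measure on $[0,\varepsilon]$. The new maps $F(t)e^{t_{p+1}X}$ are analytic and have rank $p+1$ somewhere, because $X\notin\fe_0$. This proves the claim.

For $p=\dim G$ the measures $\mu$ are absolutely continuous. By Step 2, every value of $\bh$ is $\le0$. By linearity $\bh=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stab:prop}]
Write $u_k$, $k\in\hat T$, for the characters of $T$, and fix a basis of $\hat T$. Choose $x_n$ minimizing
$$\eta_n=\max_{k\text{ in the basis}}\|j_n(u_k(\cdot+x_n))-u_k\|.$$
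By Lemma~\ref{align:lemma}, $\eta_n\to0$ and $x_n\to0$. Replace $j_n|_{C(T)}$ by its translate $f\mapsto j_n(f(\cdot+x_n))$. This does not affect the existence of partners in $\cE_{\rho_n}$. Now $\|j_n(u_k)-u_k\|\le C|k|\eta_n$ for all $k$. By Fourier series it suffices to prove $\eta_n=O(\delta_n)$.

Suppose instead that $\delta_n/\eta_n\to0$ along a subsequence, and form $\cM$ from it. For $f\in C^\infty(T)$ with partner $F_n$, put
$$Df=\big((F_n-f)/\eta_n\big)_n\in\cM.$$
This does not depend on the partner. The map $D$ is a continuous $*$-derivation. The elements $c_k=D(u_k)u_k^*$ satisfy
$$\|c_k\|\le C|k|,\qquad c_{k+l}=c_k+u_kc_lu_k^*.$$
Let $I$ be the ideal of smooth functions on $T$ vanishing at $0$. For $m\in I$ set $H(m)=\sum_k\hat m(k)c_k$. Then
\begin{equation}\label{ideal:eq}
H(m'm)=\sum_k\hat m'(k)\,u_kH(m)u_k^*\qquad(m'\in C^\infty(T)).
\end{equation}
For smooth $f,\chi$, write $f_y=f(\cdot-y)$ and $\chi_y=\chi(\cdot-y)$. We have
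\begin{equation}\label{average:eq}
\int_T\bar\chi_yD(f_y)\chi_y\,dy=H(m_{f,\chi}),
\end{equation}
where
$$m_{f,\chi}(\omega)=\int_T\overline{\chi(z+\omega)}\,\chi(z)\,\big(f(z+\omega)-f(z)\big)\,dz.$$
To check this, replace $\bar\chi,f,\chi$ by characters $u_k,u_l,u_{l'}$. Both sides are $c_{k+l}-c_k$ if $k+l+l'=0$, and zero otherwise.

Let $(\xi,X)$ be a dual pair and $g=e^{tX}$ with $0\le t\le\varepsilon$. Suppose that $f$ is real, $L(f)\le1$, and $df=\xi$ on the $\varepsilon$-neighborhood of the support of $\chi$. Then $\alpha_g^{-1}f-f=t$ on this support. A partner $F_n\in\cE_{\rho_n}$ satisfies $\alpha_g^{-1}F_n-F_n\le t$. Subtracting, we get
$$\bar\chi\,(\alpha_g^{-1}Df-Df)\,\chi\le0.$$
Apply this to all translates $(f_y,\chi_y)$ and integrate. By (\ref{average:eq}) the result is $\alpha_g^{-1}H(m_{f,\alpha_g\chi})\le H(m_{f,\chi})$. But $m_{f,\alpha_g\chi}=m_{f,\chi}$, since $\alpha_g^{-1}f-f$ is constant on the support of $\chi$. Hence
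\begin{equation}\label{calib:eq}
H(m_{f,\chi})\le\alpha_gH(m_{f,\chi}).
\end{equation}
Each relation used here holds for the representing sequences with an error $O(\eta_n+\delta_n/\eta_n)$, whose constant depends only on finitely many derivatives of $f$ and $\chi$. So (\ref{calib:eq}) holds uniformly in $t$ and may be averaged over $t$.

Now fix $\omega_0\ne0$ in $T$. Take $\varepsilon$ much smaller than the distance from $0$ to $\omega_0$ and than the injectivity radius. Let $\chi_0\ge0$ be a nonzero even bump function supported in the $\varepsilon$-ball about $0$. Put $\chi=\chi_0+i\chi_0(\cdot-\omega_0)$, and let $\nu$ be the convolution of $\chi_0$ with itself.

For $\|\xi\|=1$ and $|c|\le\varepsilon$, consider the function equal to $\xi(z)$ on the $3\varepsilon$-ball about $0$ and to $\xi(z-\omega_0)+c$ on the $3\varepsilon$-ball about $\omega_0$. It is $1$-Lipschitz. Extend it to a $1$-Lipschitz function on $T$, and convolve with an even probability density supported in the $\varepsilon$-ball. The resulting smooth $f$ satisfies the hypotheses of (\ref{calib:eq}), and $m_{f,\chi}$ is
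\begin{align*}
m_{\xi,c}(\omega)={}&2\xi(\omega)\nu(\omega)-i\big(\xi(\omega-\omega_0)+c\big)\nu(\omega-\omega_0)\\
&+i\big(\xi(\omega+\omega_0)-c\big)\nu(\omega+\omega_0).
\end{align*}
This expression is linear in $(\xi,c)$. By Lemma~\ref{rigid:lemma}, every $H(m_{\xi,c})$ is a scalar.

By (\ref{ideal:eq}), $I_0=\{m\in I:H(m)\in\Cb\}$ is an ideal of $C^\infty(T)$. It contains $m_{\xi,0}$, which equals $2\xi(\omega)\nu(\omega)$ near $0$. It also contains $m_{0,1}$, whose value at $\omega_0$ is $-i(\nu(0)+\nu(2\omega_0))\ne0$. Since $\xi$ and $\omega_0$ are arbitrary, Hadamard's lemma and a partition of unity give $I_0=I$.

Thus each $c_k=H(u_k-1)$ is a scalar. These scalars are additive in $k$, and they are imaginary because $u_k$ is unitary. So $c_k=du_k(a)$ for some $a\in\fv$, the differential being taken at $0$. Replacing $x_n$ by $x_n-\eta_na$ then reduces $\eta_n$ to $o(\eta_n)$ along the ultrafilter. This contradicts the choice of $x_n$.
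\end{proof}

\section{Proof of Theorem~\ref{lower:thm}}\label{lower:sec}

Fix $\rho$, and choose $\ft$ as in Section~\ref{rel:sec}. The theorem will follow from the next statement.

\begin{proposition}\label{lower:prop}
In each of the cases (a), (b), (c) there are a subspace $\cY^0\subseteq\cY_\rho$ and a constant $c>0$ such that $\rho^Y\in[\rho]$ for $Y\in\cY^0$, and
$$\distnu(A_\rho,A_{\rho^Y})\ge c\,\dist(Y,\cY^0)^{1/2}$$
for all small $Y\in\cY_\rho$. In case (b), $\cY^0=\Hom(E,\fk)$.
\end{proposition}
\begin{proof}
We define $\cY^0$ below in each case. If the inequality fails, we obtain $Y_n$ and $\delta_n$ as in Section~\ref{rel:sec} with $\delta_n^2=o(\Delta_n)$, where $\Delta_n=\dist(Y_n,\cY^0)$. So it suffices to prove $\Delta_n=O(\delta_n^2)$ along a subsequence.

\emph{Case (a).} The group $Q$ acts unipotently on $\ft$ and is compact, so it centralizes $\ft$. Hence $\kappa=0$, and the closed subgroup $S$ generated by $K$, $\rho(\Lambda)$ and $\exp\ft$ is abelian. As $S\subseteq N$, the set $P=S\Gamma$ is a compact group in which $K\Gamma$ is normal.

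A character $\xi$ of $S/(S\cap\Gamma)$ defines a unimodular function $u_\xi$ on $P/\Gamma$, of degree $\bar\xi=\xi|_K$. On $P$ we have
$$u_\xi*u_\eta=\xi(\rho(\bar\eta))\,\eta(\rho(-\bar\xi))\,u_\xi u_\eta.$$
Passing from $\rho$ to $\rho^Y$ multiplies this product by $e^{i\omega_Y(\xi,\eta)}$, where
$$i\omega_Y(\xi,\eta)=d\xi(Y(\bar\eta))-d\eta(Y(\bar\xi)).$$
Let $\cY^0=\{Y:\omega_Y=0\}$. For $Y\in\cY^0$ the two products agree on $P$, and hence everywhere by $G$-equivariance. So $\rho^Y\in[\rho]$.

Extend $u_\xi$ and $u_\eta$ by (\ref{extend:eq}), and apply Lemma~\ref{fibre:lemma}(1). Here $\lambda_n/\lambda=e^{2i\omega_{Y_n}(\xi,\eta)}$, so $\omega_{Y_n}(\xi,\eta)=O(\delta_n^2)$. Finitely many of these linear functionals of $Y$ cut out $\cY^0$. Therefore $\Delta_n=O(\delta_n^2)$.

\emph{Case (b).} By (\ref{bdd:eq}) and unipotence, $[\fg,\fn]\subseteq\fk$. Thus Lemma~\ref{slice:lemma} gives $\ft=\fn$, with no conjugation, and $\cY_\rho=\Hom(E,\fn)$. Since $\Lambda=\Zb$, adding an element of $\cY^0=\Hom(E,\fk)$ to $Y$ does not change the product. So we may assume $|Y_n|=\Delta_n$.

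The group $N/K$ is the centralizer in $G/K$ of the finitely generated discrete group $K\Gamma/K$. Hence $N\Gamma$ is closed \cite[Lemma 1.14]{Rag}. Let $N_0$ be the identity component of $N$, and let $P=N_0\rho(\Lambda)\Gamma$. This is an open subgroup of $N\Gamma$. The quotient $P/K\Gamma$ is a compact abelian Lie group with Lie algebra $\fn/\fk$.

Let $\xi$ be a character of $P/K\Gamma$, and let $u\in B_0$ be its extension (\ref{extend:eq}). For every $v\in B_s$ we have $u*v=\lambda v*u$ and $u*_nv=\lambda_nv*_nu$, with
$$\lambda=\xi(\rho(2s)),\qquad\lambda_n/\lambda=e^{2d\xi(Y_n(s))}.$$
We claim that, for a suitable $s\ne0$,
\begin{equation}\label{claim:eq}
|\lambda_n-\lambda|=O(\delta_n^2+|Y_n|^2).
\end{equation}
The differentials $d\xi$ separate the points of $\fn/\fk$. So the claim gives $|Y_n|=O(\delta_n^2+|Y_n|^2)$, and hence $\Delta_n=O(\delta_n^2)$.

If $\fk\not\subseteq\fg_2$, some character $v$ of $T$ has nonzero degree, and (\ref{claim:eq}) follows from Lemma~\ref{fibre:lemma}(1). Suppose then that $\fk\subseteq\fg_2$.

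For $s$ trivial on the finite group $K\cap\Gamma$, the space $B_s$ consists of the sections of a line bundle $\mathcal L_s$ over $G/K\Gamma$. Each component of $P/K\Gamma$ is a torus and an orbit of $N_0$. On it the Chern class of $\mathcal L_s$ is represented by the invariant form $\pm\frac1{2\pi}s([\cdot,\cdot])$ on $\fn/\fk$. The Jacobi identity gives $[\fn,\fg_2]=0$, so this form is pulled back from $T$. As the class is integral, some nonzero multiple of it is pulled back from $H^2(T;\Zb)$.

Line bundles on a torus are determined by their real Chern class. So there is an $s\ne0$ such that, on $P/K\Gamma$ and hence on a tubular neighborhood of it, $\mathcal L_s$ is isomorphic to the pullback of a line bundle on $T$. Represent the latter by a rank-one projection in $M_\ell(C^\infty(T))$, and transport its standard generating sections. After a cutoff we obtain smooth $v_1,\dots,v_\ell\in B_s$, bounded by $1$, such that over a neighborhood of the base point of $G/P$ the matrix $(v_i\bar v_j)$ equals a rank-one projection $p_0\in M_\ell(C^\infty(T))$.

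Put $p(x)=p_0(x\rho(-s))$. Over that neighborhood $(v_i*v_j^*)=p$, while $(v_i*_nv_j^*)(x)=p_0(x\rho_n(-s))=p(x)+O(|Y_n|)$.

Lift the points $x_n$ of Proposition~\ref{stab:prop} to $g_n\to e$ in $G$, and compose the representation of $A_n$ with $\alpha_{g_n}$. The image of $A_n$ is unchanged, so partners still exist. The conclusion of Lemma~\ref{align:lemma} also persists. These are the only properties of the representations used in Lemma~\ref{fibre:lemma}. We now have $\|j_n(p)-p\|=O(\delta_n)$, so Lemma~\ref{fibre:lemma}(2) proves (\ref{claim:eq}).

\emph{Case (c).} For smooth $f\in B_s$ and $g\in B_t$ put
$$f\times_Yg=\sigma_tf*\sigma_{-s}g,\qquad\Pi_Y(f,g)=\partial_tf*g-f*\partial_sg.$$
The map $Y\mapsto\Pi_Y$ is linear. Let $\cY^0$ be its kernel. For $Y\in\cY^0$ the product $\sigma_{ht}f*\sigma_{-hs}g$ has zero derivative in $h\in\Rb$, so $\times_Y=*$. By Lemma~\ref{twist:lemma}, $\Theta$ is then a $G$-equivariant isomorphism $A_\rho\to A_{\rho^Y}$.

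The commutator $f\times_Yg-g\times_Yf$ is smooth in $(Y,x)$. It vanishes on $\cY^0$, and its derivative at $Y=0$ is $2\Pi_Y(f,g)$. So in the $C^1$-norm it equals
$$2\Pi_Y(f,g)+O(|Y|\dist(Y,\cY^0)).$$
Finitely many pairs $(f,g)$ cut out $\cY^0$. Hence for one of them, along a subsequence, the commutator $b_n$ of $f$ and $g$ in $A_n$ satisfies $\|b_n\|\ge c\Delta_n$ and $L(b_n)\le C\Delta_n$.

Choose $f_n,g_n,a_n\in j_n(A)$ within $O(\delta_n)$, $O(\delta_n)$ and $O(\delta_n\Delta_n)$ of $f$, $g$ and $b_n$, respectively. Take a character of $j_n(A)$ at which $a_n$ attains its norm, and extend it to a state $\varphi$ on $B(H_n)$. Its multiplicative domain contains $j_n(A)$, so
$$\varphi(b_n)=\varphi([f-f_n,g-g_n])=O(\delta_n^2).$$
Therefore $c\Delta_n\le\|b_n\|\le O(\delta_n^2)+O(\delta_n\Delta_n)$, which gives $\Delta_n=O(\delta_n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower:thm}]
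For the upper bound, apply Theorem~\ref{upper:thm} to $\rho'$ and to points of $[\rho]$ that are nearly closest to it. For the lower bound, write $\rho'=z\rho^Yz^{-1}$ by Proposition~\ref{normal:prop}. Let $Y^0$ be the point of $\cY^0$ closest to $Y$. Then $z\rho^{Y^0}z^{-1}\in[\rho]$. Since $z$ stays in a compact set, $d(\rho',[\rho])\le C|Y-Y^0|$. Now use Proposition~\ref{lower:prop}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Heis:cor}]
Here $(\mu,\nu)$ is the image of $\rho(1)$ in $G/K=\Rb^{2n}$. So $\dist(Y,\cY^0)$ is comparable to $|\mu-\mu'|+|\nu-\nu'|$. The first assertion follows from Theorem~\ref{upper:thm} and Proposition~\ref{lower:prop}.

The H\"older bound shows that the Hausdorff dimension is at most $4n$. For $k\ge1$ let $S_k$ be the set of $y\in\Rb^{2n}$ such that $\distnu(D_y,D_{y'})\ge|y-y'|^{1/2}/k$ whenever $|y-y'|\le1/k$. These sets cover $\Rb^{2n}$. So some $S_k$ has a subset of diameter at most $1/k$ and positive outer measure. On this subset $\distnu$ is bounded below by a multiple of the square root of the Euclidean distance. Its image therefore has Hausdorff dimension at least $4n$.
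\end{proof}

\end{document}
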